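\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{dummy}{dummy}[section]
\newtheorem{theorem}[dummy]{Theorem}
\newtheorem{proposition}[dummy]{Proposition}
\newtheorem{lemma}[dummy]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[dummy]{Definition}
\newtheorem{question}[dummy]{Question}
\newtheorem{observation}[dummy]{Observation}
\newtheorem{remark}[dummy]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Arf}{\operatorname{Arf}}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\GO}{\mathrm{G/O}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cF}{\mathcal{F}}

\begin{document}

\title{Generating families and Legendrian concordance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A generating family quadratic at infinity for a long Legendrian knot in $J^1\R$ determines a framed surface bounded by the knot, and hence an Arf invariant. We prove that this invariant classifies knots with generating families, both up to concordance and up to regular homotopy through generating families. In particular, the concordance group defined by Limouzineau is $\Z/2$. She had asked whether this group is trivial and whether there is any obstruction to regular homotopy. We also construct a knot with two generating families that are not concordant. For long knots of any dimension $n\geq 1$, with generating families taken up to stabilization, both classifications are given by $\pi_{n+1}(\GO)$. The proofs rest on two flexibility theorems that hold over any compact base: the critical locus of a generating family can be changed arbitrarily within its normal cobordism class, and concordance implies regular homotopy.
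\end{abstract}

\maketitle

{\small \tableofcontents}

\section{Introduction}

Generating families give a finite dimensional approach to the rigidity of Legendrian submanifolds in a $1$-jet space, $J^1M$. A function $F:M\times\R^N\to\R$ has a fiberwise critical locus, $Z_F$, and when this locus is cut out transversally the $1$-jet of $F$ defines a Legendrian immersion $\iota_F:Z_F\to J^1M$. Throughout, we work with generating families that are quadratic at infinity (abbr.\ {\bf gfqi}). Such families persist under Legendrian isotopy, cf.\ \cite{Sik, Che, EG}. They need not persist under regular homotopy, or under Legendrian cobordism in the sense of Arnold \cite{Arn}. One can therefore refine these two flexible relations by requiring that the generating family extend.

For cobordism this gives nothing new. Functions with a fixed quadratic part form a convex set, so any two gfqi's are cobordant, cf.\ \cite{BST}. Convexity, however, gives no control over the topology of the cobordism. For long knots in $J^1\R$ equipped with gfqi's, Limouzineau \cite{Lim} introduced {\bf concordances}, which are cobordisms diffeomorphic to a strip, and {\bf homotopies}, which are cobordisms all of whose slices are immersed. She proved that the concordance classes form a group under connected sum, and she raised the following problems.

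\begin{question}[\cite{Lim}] \label{q:main}
\begin{enumerate}
\item Is the concordance group trivial?
\item Is there any obstruction to joining two knots with gfqi's by a homotopy?
\item Are two gfqi's for the same knot always concordant, or homotopic?
\end{enumerate}
\end{question}

The classical obstruction is of no help, since a knot with a generating family has rotation number zero. We show that {\it there is exactly one obstruction, and it is the same for the two relations.}

To define it, join a gfqi $F$ to its quadratic part by a generic path of functions. The critical locus of the path is a compact surface, $X_F$, with one boundary circle. As a regular zero set of the fiber gradient it is stably framed, and we let $\Arf(F)\in\Z/2$ be its Arf invariant. In the next two theorems, as in \cite{Lim}, generating families are considered up to stabilization and arbitrary fiberwise diffeomorphism.

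\begin{theorem} \label{thm:main}
Let $F_0$ and $F_1$ be gfqi's for long Legendrian knots in $J^1\R$. The following are equivalent.
\begin{enumerate}
\item $F_0$ and $F_1$ are homotopic.
\item $F_0$ and $F_1$ are concordant.
\item $\Arf(F_0)=\Arf(F_1)$.
\end{enumerate}
Moreover, $\Arf$ is an isomorphism from the concordance group onto $\Z/2$.
\end{theorem}

The invariant depends on the generating family and not just on the knot, so the answer to Question \ref{q:main} (3) is negative.

\begin{theorem} \label{thm:example}
There is a long Legendrian knot in $J^1\R$ with two gfqi's, $F_0$ and $F_1$, such that $\Arf(F_0)=0$ and $\Arf(F_1)=1$.
\end{theorem}

Here $F_0$ is homotopic to a gfqi for the zero section, and the zero section has only one class of gfqi's \cite{Vit, The}. Thus the number of classes, whose behavior is also asked about in \cite{Lim}, is preserved by neither concordance nor homotopy.

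\subsection{Higher dimensions and normal maps}

By a long $n$-knot we mean a parametrized Legendrian $\R^n\to J^1\R^n$ together with a gfqi, both standard outside a compact subset of $\R^n$; see Section \ref{sec:bordism}. Write $\GO$ for the homotopy fiber of the map $\mathrm{BO}\to\mathrm{BG}$ that takes a stable vector bundle to its spherical fibration.

\begin{theorem} \label{thm:high}
For every $n\geq 1$, concordance and homotopy define the same relation on long $n$-knots, and the classes form a group isomorphic to $\pi_{n+1}(\GO)$.
\end{theorem}

For $n=1,\ldots,7$ these groups are $\Z/2$, $0$, $\Z$, $0$, $\Z/2$, $0$, $\Z\oplus\Z/2$. In Theorem \ref{thm:high} generating families are taken up to stabilization. For $n>1$ we do not determine whether arbitrary fiberwise diffeomorphisms identify further classes.

Both classifications follow from results about a general base $B$. The critical locus of a gfqi comes with a map to $B$ that is covered by a stable isomorphism of tangent bundles. That is, it is a {\it normal map}; see Section \ref{sec:normal}. This structure is used in \cite{AACK, AG} to restrict the smooth structures of nearby Lagrangians. We prove that its cobordism class is the only restriction on the critical locus of a gfqi.

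\begin{theorem} \label{thm:realize}
Let $F$ be a gfqi over a compact connected manifold $B$ of positive dimension, and let $Z$ be a normal map over $B$ that agrees with $Z_F$ along the boundary. Then $Z$ is isomorphic to the critical locus of a gfqi that agrees with a stabilization of $F$ near $\partial B$ if and only if $Z$ is normally cobordant to $Z_F$.
\end{theorem}

\begin{theorem} \label{thm:homotopy}
Over any compact manifold of positive dimension, concordant gfqi's are homotopic.
\end{theorem}

Theorem \ref{thm:realize} has several precursors. Giroux \cite{Gir} and Latour \cite{Lat} solved the existence and uniqueness problems for germs of generating families along the critical locus, and Courte and Shende \cite{CS} classify the tame generating families of a fixed Legendrian. Bourgeois, Sabloff and Traynor \cite{BST} attach handles to a generating family along suitably placed spheres of cusps; see also \cite{DR}. The closest result is that of Li \cite{Li}, who extends generating families over embedded exact Lagrangian cobordisms when the formal obstruction vanishes. Our input is instead an abstract normal cobordism, and we control the framing of the cobordism that is produced.

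\subsection{Methods and outline}

The proof of Theorem \ref{thm:main} has three parts.

\begin{enumerate}
\item[(1)] We extend a gfqi over an abstract normal cobordism, one handle at a time; see Theorem \ref{thm:surgery}.
\end{enumerate}

The $h$-principle for Legendrian immersions moves the attaching sphere to a standard position. The handle is then created by a narrow modification in one fiber variable, in the spirit of \cite{BST} and of wrinkling \cite{EMw}.

\begin{enumerate}
\item[(2)] We remove the critical points of the time function on a concordance; see Proposition \ref{prop:lower}.
\end{enumerate}

The plan of simplifying the time function comes from the embedded handle theory of Rourke \cite{Rou}. Here we show that a generating family can follow the time function across the walls of Cerf theory.

\begin{enumerate}
\item[(3)] We show that $\Arf(F)$ is unchanged by fiberwise diffeomorphisms, however they behave at infinity; see Proposition \ref{prop:diffeo}.
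\end{enumerate}

Section \ref{sec:background} contains definitions and background. Parts (1) and (2) occupy Sections \ref{sec:surgery} and \ref{sec:homotopy}, which can be read independently of each other. They are combined in Section \ref{sec:bordism} to prove Theorem \ref{thm:high}. Section \ref{sec:arf} carries out (3) and proves Theorems \ref{thm:main} and \ref{thm:example}.

\section{Generating families and cobordisms} \label{sec:background}

We fix conventions in Section \ref{sec:gf} and describe the normal map of a generating family in Section \ref{sec:normal}. Section \ref{sec:ham} recalls the action of Hamiltonian isotopies.

\subsection{Generating families} \label{sec:gf}
Let $B$ be a compact manifold of dimension $m\geq1$, possibly with boundary and corners. Give $J^1B=T^*B\times\R$ the contact form $\alpha=dz-p\,dx$. A function $F:B\times\R^N\to\R$ is {\bf quadratic at infinity} if $F-Q$ has bounded differential for some non-degenerate quadratic form $Q(w)$, called its {\bf quadratic part}. It is a {\bf gfqi} if, in addition, $0$ is a regular value of $\nabla_wF$ over $B$ and over each boundary stratum. We then set
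\[
Z_F=\{\nabla_wF=0\},\qquad \iota_F(x,w)=(x,\partial_xF,F).
\]
A {\bf stabilization} of $F$ is a function $F(x,w)+Q'(w')$, with $Q'$ a non-degenerate quadratic form, up to a constant linear change of the fiber coordinates.

\begin{definition} \label{def:conc}
Let $F_0$ and $F_1$ be gfqi's over $M$. A {\bf cobordism} from $F_0$ to $F_1$ is a gfqi $G(x,t,w)=G_t(x,w)$ over $M\times[0,1]$ such that $\partial_tG=0$ near $\partial(M\times[0,1])$ and $G_i$ is a stabilization of $F_i$ for $i=0,1$.

Suppose that $Z_{F_0}$ and $Z_{F_1}$ are both parametrized by a manifold $\Lambda$. A {\bf concordance} is a cobordism together with a diffeomorphism $\Lambda\times[0,1]\cong Z_G$ that is given by these parametrizations near the boundary. It is a {\bf homotopy} if this diffeomorphism identifies $t$ with the projection to $[0,1]$.
\end{definition}

In a homotopy each $G_t$ is a gfqi, and the $\iota_{G_t}$ form a Legendrian regular homotopy of $\Lambda$. Conversely, a smooth path of gfqi's that is constant near $\partial M$ gives a homotopy once it is made constant near $t=0,1$.

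\begin{observation} \label{obs:basic}
\begin{enumerate}
\item Functions with a given quadratic part form a convex set, and a generic one is a gfqi. So a gfqi over a neighborhood of the boundary always extends over the interior.
\item A Legendrian immersion $\iota'$ that is $C^\infty$-close to $\iota_F$, and equal to it near the boundary, is generated by a small perturbation of $F$. [Embed $Z_F$ in $B\times\R^N$ using the base projection of $\iota'$ and the old fiber coordinates. As $\iota'$ is Legendrian, some function close to $F$ has along the image the $1$-jet prescribed by $\iota'$, with zero fiber derivative. By transversality the image is its whole critical locus.]
\end{enumerate}
\end{observation}

By (2), general position arguments for Legendrian immersions apply to gfqi's. In particular $\iota_F$ is generically an embedding, and so is $\iota_G$ for a generic cobordism or homotopy with embedded ends. Requiring embeddings in Definition \ref{def:conc} would therefore not change the sets of classes.

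\subsection{Normal maps} \label{sec:normal}
A {\bf normal map} over $B$ is a compact $m$-manifold $Z$ with a {\bf normal structure}, which consists of a map $\pi:Z\to B$ and a stable isomorphism $\beta:TZ\to\pi^*TB$. A {\bf normal cobordism} from $Z$ to $Z'$ is a cobordism $W$ with a map $\pi:W\to B$ and a stable isomorphism $TW\to\pi^*TB\oplus\R$ extending the given data. Everything is required to be a product along $\partial Z\times[0,1]$. An {\bf isomorphism} of normal maps (resp.\ normal cobordisms) is a diffeomorphism under which the normal structures are homotopic. The diffeomorphism and the homotopy must be fixed on $\partial Z$ (resp.\ on $Z\cup(\partial Z\times[0,1])$).

Let $F$ be a gfqi, and write $Q$ also for the Hessian matrix of its quadratic part. Along $Z_F$ the map
\begin{equation} \label{eq:normal}
Q^{-1}d(\nabla_wF):\pi^*TB\oplus\R^N\to\R^N
\end{equation}
is onto, with kernel $TZ_F$. A right inverse, which is a convex choice, gives an isomorphism $\beta_F:TZ_F\oplus\R^N\to\pi^*TB\oplus\R^N$. This normal structure is unchanged by stabilization, and for $F=Q$ it is the identity of $B$. In the same way, the critical locus of a cobordism is a normal cobordism.

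\subsection{Hamiltonian isotopies} \label{sec:ham}
The following construction is due to Sikorav \cite{Sik}. We recall the formula because we need its behavior near $\partial B$ and in families.

\begin{lemma} \label{lem:lift}
Let $\psi_s$ be the isotopy of $T^*(\Int B)$ generated by a compactly supported Hamiltonian that vanishes for $s$ near $0$, and lift it to $J^1B$ so as to preserve $\alpha$. There is an operation $F\mapsto\psi_s\sharp F$ on functions quadratic at infinity with the following properties.
\begin{enumerate}
\item $\psi_0\sharp F$ is a stabilization of $F$, and $\psi_s\sharp F=\psi_0\sharp F$ near $\partial B$.
\item The critical loci of $F$ and $\psi_s\sharp F$ are identified so that $\iota_{\psi_s\sharp F}=\psi_s\circ\iota_F$. The identification is smooth and preserves transversality, also when $F$ and $s$ depend on parameters.
\end{enumerate}
\end{lemma}

\begin{proof}
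By subdivision of time and fragmentation, $\psi_s$ is a finite composition of $C^1$-small Hamiltonian isotopies, each compactly supported over a chart $\R^m\subset\Int B$. It suffices to treat one of these. There are compactly supported functions $S_s(X,p)$ such that $\psi_s(x,p)=(X,P)$ exactly when $x=X+\partial_pS_s$ and $P=p+\partial_XS_s$. Put
\begin{equation} \label{eq:sharp}
(\psi_s\sharp F)(X;w,y,p)=F\big(X+\kappa_s(X)\rho(y),w\big)-\langle p,y\rangle+S_s(X,p).
\end{equation}
Here $\rho:\R^m\to\R^m$ has compact support and is the identity on an open ball containing the values of $\partial_pS_s$. The cutoff $\kappa_s$ has compact support, vanishes for $s=0$, and equals $1$ near the projection of the support of $S_s$.

The critical point equation for $p$ is $y=\partial_pS_s$. Where $\kappa_s=1$, the equation for $y$ is $p=\partial_xF(x,w)$ with $x=X+y$, and the $X$-derivative of (\ref{eq:sharp}) is $P$. Elsewhere $y=0$ and the Legendrian is unchanged. These two equations transversally cut out a submanifold parametrized by $(x,w)$, on which the remaining equation is $\nabla_wF=0$.
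\end{proof}

\section{Normal cobordisms and surgery} \label{sec:surgery}

This section proves the following sharper form of Theorem \ref{thm:realize}.

\begin{theorem} \label{thm:surgery}
Let $F$ be a gfqi over $B$, and let $W$ be a normal cobordism from $Z_F$ to $Z'$ such that every component of $W$ meets $Z'$. Then there is a cobordism $G$ starting at $F$ such that $Z_G$ is isomorphic to $W$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:realize}]
Necessity follows from Observation \ref{obs:basic} (1), after stabilizing to a common quadratic part. For sufficiency, note that $Z$ is non-empty, since $Z_F\to B$ has degree $1$ mod $2$. As $B$ is connected, a normal cobordism from $Z_F$ to $Z$ can be made connected by interior connected sums. Now apply Theorem \ref{thm:surgery}.
\end{proof}

A cobordism as in Theorem \ref{thm:surgery} has a handle decomposition without $(m+1)$-handles. By induction we may assume that {\it $W$ has a single handle, of index $0\leq k\leq m$.} We describe a model for this handle in Section \ref{sec:model}. In Sections \ref{sec:forms} and \ref{sec:position} we deform $F$ until it agrees with the model near the attaching sphere, and in Section \ref{sec:attach} we attach the handle.

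\subsection{The model handle} \label{sec:model}
Fix a chart $\R^m\subset\Int B$. Write $x=(x',x'')\in\R^k\times\R^{m-k}$ and $w=(u,v)\in\R\times\R^{N-1}$, and set
\[
g(x)=|x'|^2-|x''|^2-1,\qquad \Gamma(x,w)=\tfrac13u^3-g(x)u+q(v),
\]
where $q$ is a non-degenerate quadratic form. Whenever $F$ is stabilized, we add the same form to $q$. Normal structures in the model are defined by (\ref{eq:normal}), using the quadratic part of $F$. The critical locus
\[
R=Z_\Gamma=\{u^2=g(x),\ v=0\}\cong S^{k-1}\times\R^{m-k+1}
\]
has normal coordinates $(x'',u)$ along the sphere $S=\partial\Delta$, where
\[
\Delta=\{|x'|\leq1,\ x''=0,\ w=0\}.
\]

Call a function $\mu=\mu(|x'|^2,|x''|^2,u^2)\geq0$ {\bf admissible} if it is non-increasing in its last two arguments and $\mu_0(r)=\mu(r,0,0)$ satisfies $\mu_0(0)>1$ and $\mu_0'>-1$; compare \cite[Section 3]{MilM}. Consider
\[
W_\mu=\{(x,u,t)\mid u^2-g(x)=t\mu,\ 0\leq t\leq1\},
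\]
with the normal structure defined by the map $(u^2-g-t\mu,\nabla q)$.

At a critical point of $t|_{W_\mu}$, monotonicity forces $x''=0$ and $u=0$, and then $\mu_0'>-1$ forces $x'=0$. So there is one critical point, at $t=1/\mu_0(0)$, and it is non-degenerate of index $k$. Its descending disk is $W_\mu\cap\{x''=0,\ u=0\}$. This {\bf core} is a graph over $\Delta$, with normal coordinates $(x'',u)$. Thus $W_\mu$ is the trace of the surgery on $S\subset R$. Admissible functions form a convex set, so up to deformation the framed core and its normal structure do not depend on $\mu$.

Let $j:R\to\Int Z_F$ be the attaching map of the handle of $W$. The handle is contractible, so its given normal structure is homotopic to the model structure, possibly after reflecting the chart. Restricting such a homotopy to $S$ gives a path
\begin{equation} \label{eq:sigma}
\sigma:\ j^*\beta_F\ \leadsto\ \beta_\Gamma
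\end{equation}
of normal structures along $S$. Now $W$ deformation retracts onto the union of $Z_F$, the cylinder on $j(S)$, and the core. So its normal structure is determined up to homotopy by two conditions: {\it it follows $\sigma$ on the cylinder, and it is the model structure on the core.}

\subsection{Generating forms} \label{sec:forms}
The next three lemmas are in the spirit of the local theory of Giroux and Latour \cite{Gir, Lat}. We formulate them so as to keep track of $\sigma$.

A {\bf generating form} on a vector space $V$ is a symmetric bilinear form $h$ on $V\oplus\R^N$ for which the map $h_w:\xi\mapsto h(\xi,\cdot)|_{\R^N}$ is onto. The formula $\xi\mapsto(\xi_V,h(\xi,\cdot)|_V)$ then embeds $\ker h_w$ as a Lagrangian subspace of $V\oplus V^*$. Put $T=TR|_S$. We consider three spaces, whose elements consist of a map $b:S\to\Int B$ and the following data:
\begin{itemize}
\item for $\cG_N$, a field $h$ of generating forms on $b^*TB$ and an isomorphism $\theta:T\to\ker h_w$;
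\item for $\cL$, a Lagrangian monomorphism $T\to b^*(TB\oplus T^*B)$;
\item for $\cN_N$, an isomorphism $T\oplus\R^N\to b^*TB\oplus\R^N$.
\end{itemize}
The formula above and (\ref{eq:normal}) define maps
\[
\cL\stackrel{\ell}{\longleftarrow}\cG_N\stackrel{\nu}{\longrightarrow}\cN_N.
\]
Fix a torsion-free connection on $B$. The Hessian of $F$ along $j(S)$, together with $\theta=dj$, defines an element $h(F,j)\in\cG_N$. Its images under $\ell$ and $\nu$ are $d(\iota_F\circ j)$ and $j^*\beta_F$. The model likewise defines $h(\Gamma)\in\cG_N$. All homotopies of paths below are relative to endpoints.

\begin{lemma} \label{lem:nu}
Let $h_0,h_1\in\cG_N$. Every path from $\nu(h_0)$ to $\nu(h_1)$ is homotopic to the image of a path from $h_0$ to $h_1$.
\end{lemma}

\begin{proof}
Let $\mathcal{A}$ be the space of surjections $(A_1,A_2):\R^m\oplus\R^N\to\R^N$, and let $\mathcal{A}'\subset\mathcal{A}$ be the subspace where $A_2$ is symmetric. Up to convex choices, an element of $\cN_N$ (resp.\ $\cG_N$) consists of $b$, a section over $S$ of a bundle with fiber $\mathcal{A}$ (resp.\ $\mathcal{A}'$), and an identification of its kernel with $T$. Since $\dim(S\times[0,1])=k\leq m$, it suffices to show that $(\mathcal{A},\mathcal{A}')$ is $m$-connected.

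A pair $(A_1,A_2)$ fails to be onto when $y^TA_1=0$ and $y^TA_2=0$ for some $y\in S^{N-1}$. For fixed $y$ these are $m+N$ independent conditions, whether or not $A_2$ is required to be symmetric. So the failure has codimension $m+1$, and both spaces are $(m-1)$-connected. Finally, $\mathcal{A}$ is homotopy equivalent to a Stiefel manifold, whose $\pi_m$ is generated by letting the first row run over $S^m\subset\R^{m+1}$ while the other rows are the last $N-1$ basis vectors. On this sphere $A_2$ is diagonal, so $\pi_m(\mathcal{A}')\to\pi_m(\mathcal{A})$ is onto.
\end{proof}

\begin{lemma} \label{lem:ell}
Let $\gamma$ be a path in $\cG_N$ such that $\ell\circ\gamma$ is a null-homotopic loop. After stabilization, $\gamma$ is homotopic to a path on which $\ell$ is constant.
\end{lemma}

\begin{proof}
Let $\lambda_s$ be a null-homotopy of $\lambda_0=\ell\circ\gamma$, and identify the tangent spaces of $B$ along it by parallel transport. The symplectic group acts transitively on Lagrangian monomorphisms, so $\lambda_s=\Phi_s\circ\lambda_0$ for a family of linear symplectic maps with $\Phi_0=\mathit{id}$. Factor $\Phi_s$ into families close to the identity. Now apply (\ref{eq:sharp}) with $F$ and $S_s$ quadratic, $\rho(y)=y$, and $\kappa_s$ independent of $X$. This lifts $\lambda_s$ to a family of generating forms that starts at the sum of $\gamma$ and several forms $-\langle p,y\rangle$. The new variables lie in copies of $b^*(TB\oplus T^*B)$, and adding the same form on a complementary bundle turns this sum into an ordinary stabilization. The other three sides of the lifted square form the required path.
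\end{proof}

\begin{lemma} \label{lem:moser}
Suppose that $N$ is large and that $\iota_F\circ j=\iota_\Gamma$ near $S$. Let $\gamma$ be a path from $h(F,j)$ to $h(\Gamma)$ on which $\ell$ is constant. Then there is a compactly supported fiberwise isotopy $\Psi_s$ of $\Int B\times\R^N$, starting at the identity, such that
\begin{enumerate}
\item $F\circ\Psi_1=\Gamma$ and $\Psi_1|_R=j$ near $S$, and
\item the path $h(F\circ\Psi_s,\Psi_s^{-1}\circ j)$ is homotopic to $\gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
Near $S$, the embedding $j$ and the inclusion of $R$ cover the same map to $B$. By general position they are isotopic through such embeddings, and the isotopy extends to a fiberwise ambient isotopy. So we may assume that $j$ is the inclusion.

Write $\gamma=(h_s,\theta_s)$. The $\theta_s$ form a loop of monomorphisms $T\to b^*TB\oplus\R^N$ with fixed first component. For large $N$ this loop contracts, again by general position. The contraction is induced by bundle automorphisms covering the identity of $b^*TB$, and these do not affect $\ell$. So we may also assume that $\theta_s$ is constant. Since $\ell$ is constant, $h_s-h_0$ then vanishes whenever one of its arguments lies in $T$.

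Let $I$ be the ideal of functions near $S$ that vanish on $R$. Since $\iota_F=\iota_\Gamma$, we have $F-\Gamma\in I^2$. Choose $E_s\in I^2$ with $E_0=E_1=0$ so that
\[
F_s=(1-s)F+s\Gamma+E_s
\]
has Hessian $h_s$ along $S$. The functions $\partial F_s/\partial w_i$ vanish on $R$, and they generate $I$ because $h_s$ is a generating form. Hence $\partial_sF_s=-\langle\xi_s,\nabla_wF_s\rangle$ for a vertical vector field $\xi_s$ that vanishes on $R$. Cut off $\xi_s$ away from $S$, and let $\Psi_s$ be the inverse of its flow. Then $F\circ\Psi_s=F_s$ near $S$.
\end{proof}

\subsection{Standard position} \label{sec:position}

\begin{proposition} \label{prop:position}
There is a homotopy from $F$ to a gfqi that equals $\Gamma$ near $S$. It carries $j$ to the inclusion of $R$ near $S$, and the resulting path of normal structures along $S$ is homotopic to $\sigma$.
\end{proposition}

\begin{proof}
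There is nothing to prove if $k=0$. Otherwise, perturb $F$ so that $S$ is embedded in $T^*B$ by $\iota_F\circ j$, and stabilize so that $\sigma$ lies in $\cN_N$. Lemma \ref{lem:nu} gives a path $\gamma_1$ from $h(F,j)$ to $h(\Gamma)$ with $\nu\circ\gamma_1\simeq\sigma$.

By the parametric $h$-principle for Legendrian immersions \cite[Section 16.1]{EM}, taking the differential along $S$ is a weak homotopy equivalence from the space of Legendrian immersions $R\to J^1(\Int B)$ to $\cL$. So $\ell\circ\gamma_1$ is homotopic to the path of differentials of a Legendrian regular homotopy, $\iota_s$, from $\iota_F\circ j$ to $\iota_\Gamma$. As $2(k-1)+1<2m$, we may assume that every $\iota_s|_S$ projects to an embedding in $T^*B$. The same then holds on a neighborhood of $S$. Extending the functions $\alpha(\partial_s\iota_s)$ to compactly supported Hamiltonians, as in the isotopy extension theorem, gives an isotopy $\psi_s$ with $\psi_s\circ\iota_0=\iota_s$ near $S$.

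The Hessians of the gfqi's $\psi_s\sharp F$ from Lemma \ref{lem:lift} form a path $\gamma_2$ with $\ell\circ\gamma_2\simeq\ell\circ\gamma_1$. By Lemma \ref{lem:ell}, after stabilization $\gamma_1$ is homotopic to $\gamma_2$ followed by a path $\gamma_3$ on which $\ell$ is constant. Apply Lemma \ref{lem:moser} to $\psi_1\sharp F$ and $\gamma_3$. Along the resulting homotopy of $F$ the path of Hessians is homotopic to $\gamma_1$, so the path of normal structures is homotopic to $\sigma$.
\end{proof}

\subsection{Attaching the handle} \label{sec:attach}

\begin{proof}[Proof of Theorem \ref{thm:surgery}]
We first apply Proposition \ref{prop:position}, so that $F=\Gamma$ near $S$. In view of Section \ref{sec:model}, it remains to attach a handle along $S$ whose core has the model normal structure.

\medskip
\noindent{\bf Step 1:} {\it Extend the normal form over $\Delta$.}

Stabilize by the form $ab$ in two new variables. Choose a function $\chi(x)\geq0$, compactly supported in $\{g<0\}$, that is positive at each point of $\Delta$ where the germs of $F$ and $\Gamma$ differ. Define
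\begin{align*}
e_1(x;u,v,a,b)&=(x;\,U,\,v,\,a+\chi(x),\,b),\\
e_2(x;w,a,b)&=\big(x;\,w,\,a,\,b+(\Gamma-F)(x,w)/a\big),
\end{align*}
where $U$ solves $\Gamma(x,U,v)=\Gamma(x,u,v)-\chi(x)b$ and equals $u$ when $\chi(x)b=0$. Since $\partial_u\Gamma(x,0)=-g(x)>0$ on the support of $\chi$, the map $e_1$ is defined near $\Delta$. At each point of $e_1(\Delta)$, either $a>0$ or $\Gamma-F$ vanishes nearby, and in the second case we take $e_2$ to be the identity. Thus $e=e_2\circ e_1$ is a fiberwise open embedding of a neighborhood $\mathcal{U}$ of $\Delta$, and
\[
(F+ab)\circ e=(\Gamma+ab)\circ e_1=\Gamma+ab.
\]
Scaling first $\Gamma-F$ and then $\chi$ to zero deforms $e$ to the inclusion, through fiberwise local diffeomorphisms that are the identity near $S$. We may therefore compute normal structures in the chart $e$. Absorb $a$ and $b$ into $v$, so that $F=\Gamma$ on $\mathcal{U}$.

\medskip
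\noindent{\bf Step 2:} {\it Modify $F$ inside $\mathcal{U}$.}

Fix $\epsilon>0$ so that $\mathcal{U}$ contains
\[
\{|x'|^2\leq1+\epsilon^2,\ |x''|\leq\epsilon,\ |u|\leq3\epsilon,\ |v|\leq\epsilon\}.
\]
For $0<\delta<\epsilon$, choose an admissible $\mu\leq2$ supported in $\{|x'|^2<1+\epsilon^2,\ |x''|<\epsilon,\ |u|<\delta\}$. Let $\rho(u)\geq0$ have integral $1$ and support in $(2\epsilon,3\epsilon)$. Put
\[
c(x,u)=\rho(u)\int_\R\mu\,du,\qquad H(x,u)=\int_{-\infty}^u(\mu-c)\,du.
\]
Then $H$ has compact support and $|H|\leq4\delta$. Let $\omega(v)$ be a cutoff supported in $\{|v|<\epsilon\}$ and equal to $1$ near $0$, and define
\[
G_t=F-tH(x,u)\,\omega(v).
\]

On $\mathcal{U}$ we have $\nabla_vG_t=\nabla q-tH\nabla\omega$. For small $\delta$ this vanishes only at $v=0$, and there
\[
\partial_uG_t=u^2-g-t\mu+tc.
\]
On the support of $c$ we have $\mu=0$ and $u^2-g>0$, so no zeros occur there. Hence in $\mathcal{U}$ the critical locus of $G$ is $W_\mu$, with the same normal structure. Outside $\mathcal{U}$ it is a product. Reparametrizing $t$ near $0$ and $1$ completes the proof.
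\end{proof}

\begin{remark} \label{rem:twist}
Steps 1 and 2 apply equally well if $q$ is replaced by a family $q_x$ of non-degenerate forms with $q_x=q$ near $S$. The same $H$ can be used for both choices. Since $v=0$ on the critical locus, the resulting Legendrian is then the same. The normal structure on the core is multiplied by the matrices $q_x^{-1}q$.
\end{remark}

\section{Concordances and homotopies} \label{sec:homotopy}

We now prove Theorem \ref{thm:homotopy}. Section \ref{sec:time} restates it in terms of functions on $\Lambda\times[0,1]$. Section \ref{sec:lower} shows how to lower the time function of a concordance along a hypersurface, and Section \ref{sec:walls} shows that this one operation suffices.

\subsection{Time functions} \label{sec:time}
Fix concordant gfqi's $F_0$ and $F_1$ over $M$, where $\dim M=n\geq1$, and put $Y=\Lambda\times[0,1]$. Let $\cF$ be the convex set of functions $f:Y\to[0,1]$ that agree with the projection near $\partial Y$ and take the values $0$ and $1$ only on the two ends. Call $f$ {\bf realizable} if it is the time function $t$ of some concordance from $F_0$ to $F_1$. We must show that the projection is realizable.

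A function is {\bf excellent} if it is Morse with distinct critical values, and a {\bf chamber} is a path component of the set of excellent functions in $\cF$. Functions in one chamber differ by diffeomorphisms of $Y$ and of $[0,1]$, so realizability is a property of chambers. Attaching homotopies to the ends of a concordance only adds collars to $Y$ and does not affect the chamber. By perturbing the given concordance, we see that some chamber is realizable.

\subsection{Lowering along a hypersurface} \label{sec:lower}

\begin{proposition} \label{prop:lower}
Let $f\in\cF$ be excellent and realizable. Let $D\subset\Int Y$ be a compact $n$-disk with a two-sided collar on which
\[
f(y,\tau)=u(y)+\tau^2,\qquad y\in D.
\]
Suppose that $u$ has at most two critical points, and that if it has two then they are not both local maxima. Let $\chi\geq0$ be compactly supported in $\Int D$ and positive at the critical points of $u$. Let $\zeta(\tau)$ be a bump function supported in the collar, with $\zeta(0)=1$ and $\tau\zeta'\leq0$. If
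\[
f'=f-\chi(y)\zeta(\tau)
\]
is an excellent function in $\cF$, then it is realizable.
\end{proposition}

\begin{proof}
Let $G$ realize $f$, and identify $Y$ with $Z_G$. Put $\eta=\partial_tG$, so that $(x,p,t,\eta)$ is a Lagrangian immersion of $Y$ in $T^*M\times T^*[0,1]$. Because it is Lagrangian, $\partial_\eta$ is tangent to $Y$ exactly at the critical points of $f$. Away from these points, $\mathit{pr}=(x,p,t)$ is an immersion.

\medskip
\noindent{\bf Step 1:} {\it Position the disk $D$.}

We may move the collar by any diffeomorphism that preserves $f$ and is supported in $\Int Y$, since $f'$ then changes by the same diffeomorphism. In a Morse chart, cutting off linear vector fields gives such diffeomorphisms with any derivative in the identity component of the orthogonal group of the Hessian. We can thus make $\partial_\eta$ transverse to $D$ at the critical points. If there are two of them, then at one of them $\partial_\tau$ lies in a positive definite plane. Applying a half turn in this plane if necessary, we can make $\partial_\eta$ point to the same side of $D$ at both. Let this be the side $\tau>0$.

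Now $\mathit{pr}|_D$ is an immersion, and by Observation \ref{obs:basic} (2) we may perturb $G$ to make it injective. [Pairs of distinct points of $D$ with the same value of $t$ form a manifold of dimension $2n-1$, and at least one point of each pair is not critical. A small Hamiltonian flow independent of $\eta$, applied to the sheet through that point, moves it in any of the $2n$ directions of $T^*M$ and preserves $t$.]

\medskip
\noindent{\bf Step 2:} {\it Arrange that $\eta=0$ and $\partial_\tau\eta>0$ on $D$.}

Choose a compactly supported function $K$ on $T^*(\Int M)\times(0,1)$ with $K\circ\mathit{pr}=-\eta$ on $D$. Then $\eta+K\circ\mathit{pr}$ vanishes on $D$. At the critical points its derivative along $\partial_\eta$ is $1$, so its $\tau$-derivative is positive near them. On the rest of $D$ the map $\mathit{pr}$ is an immersion of $Y$. So by adding to $K$ a function that vanishes on $\mathit{pr}(D)$, we can make the $\tau$-derivative positive on all of $D$.

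Let $\psi_t$ be the inverse of the isotopy with contact Hamiltonian $-K(\cdot,t)$. The pullback of $\alpha$ by $(\,\cdot\,,t)\mapsto\psi_t(\cdot)$ is $\alpha+K\,dt$. Therefore the family $\psi_t\sharp G_t$ has the same time function as $G$, with $\eta$ replaced by $\eta+K\circ\mathit{pr}$. Its ends are homotopic to $F_0$ and $F_1$, and we rename it $G$.

We can now use $(y,\eta)$, with $|\eta|\leq\eta_0$, as coordinates near $D$. In these coordinates
\begin{equation} \label{eq:valley}
\eta\,\partial_\eta f\geq c_0\eta^2\quad\text{for some }c_0>0.
\end{equation}

\medskip
\noindent{\bf Step 3:} {\it Construct a new concordance.}

Write $s$ for the time variable of $G$, and extend $G$ to be constant in $s$ outside $[0,1]$. Extend $y$ to a neighborhood of $D$ in $(x,s,w)$-space. Let $\widetilde\chi(x,s,w)$ equal $\chi(y)$ near $D$ and be supported in a thin neighborhood of the support of $\chi$. Consider the equations
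\begin{equation} \label{eq:slice}
\nabla_{(s,w)}\big(G-\eta s+\epsilon\widetilde\chi\big)=0,
\end{equation}
with parameters $\eta$ and $\epsilon$. For $\epsilon=0$ they define a level set of the function $\eta$ on $Y$, and by Step 2 this set is cut out transversally along $D$. So, after shrinking $\eta_0$, for $|\eta|\leq\eta_0$ and small $\epsilon$ the solutions near $D$ form a smooth family of disks parametrized by $y$. There are no other solutions in the support of $\widetilde\chi$. Let $s(y,\eta,\epsilon)$ be the $s$-coordinate on these disks, so that $s(y,\eta,0)=f(y,\eta)$.

Let $\omega(\eta)$ be a cutoff that is supported in $\{|\eta|<\eta_0\}$, equal to $1$ near $0$, and non-increasing in $|\eta|$. For small $\delta>0$, put
\[
H(\eta)=\delta\arctan(\eta/\delta)\,\omega(\eta)
\]
and
\[
\widehat G(x,t;w,s,\eta)=G(x,s,w)+\eta(t-s)+H(\eta)\widetilde\chi(x,s,w).
\]
In the fiber variables $(w,s-t,\eta)$ this function is quadratic at infinity, and near $\partial M$ it is a stabilization of $G$. Its critical point equations are (\ref{eq:slice}) with $\epsilon=H(\eta)$, together with $t=s-H'(\eta)\widetilde\chi$. So its critical locus is cut out transversally and is identified with $Y$. The time function is $f$ outside our coordinate neighborhood, and inside it is
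\[
\widehat f(y,\eta)=s(y,\eta,H(\eta))-\chi(y)H'(\eta).
\]

For small $\delta$ the values of $\widehat f$ in this neighborhood lie in $(0,1)$, and this remains true as $H$ is scaled to $0$. Thus for $i=0,1$, scaling $H$ to $0$ does not change the critical locus of $\widehat G_i$. Next, the path $G(x,i+\lambda(s-i),w)+\eta(i-s)$, with $\lambda$ decreasing from $1$ to $0$, is a homotopy to a stabilization of $G_i$. Hence the ends of $\widehat G$ are homotopic to $F_0$ and $F_1$. It remains to show that $\widehat f$ lies in the chamber of $f'$.

\medskip
\noindent{\bf Step 4:} {\it Identify the chamber.}

Put $r=\eta/\delta$, $L(r)=1/(1+r^2)$, and
\[
f_\delta=f-\chi(y)L(r)\omega(\eta).
\]
Every convex combination of $f_\delta$ and $f'$ restricts to $u-\chi$ on $D$, and on the collar its $\tau$-derivative has the sign of $\tau$ and absolute value at least $2|\tau|$. All these functions are therefore excellent, so $f_\delta$ lies in the chamber of $f'$.

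Write $\widehat f=f_\delta+E$. Then
\[
E=s(y,\eta,H(\eta))-s(y,\eta,0)-\chi(y)\,\delta\arctan(r)\,\omega'(\eta),
\]
so that
\[
|E|+|\partial_yE|\leq C\delta,\qquad|\partial_\eta E|\leq C(\delta+L(r)),
\]
with $C$ independent of $\delta$. We show that for small $\delta$ all the functions $f_\delta+\lambda E$, $0\leq\lambda\leq1$, are excellent. By (\ref{eq:valley}), a critical point of such a function in the coordinate neighborhood satisfies
\begin{equation} \label{eq:crit}
c_0|\eta|+\chi(y)\omega(\eta)\frac{|L'(r)|}{\delta}\leq C(\delta+L(r)).
\end{equation}

Consider a sequence of such critical points with $\delta\to0$. Since $L(\eta/\delta)\to0$ when $\eta$ stays away from $0$, (\ref{eq:crit}) gives $\eta\to0$. Pass to a subsequence with $y\to y_*$ and $L(r)\to L_*$. The $y$-derivative shows that $y_*$ is a critical point of $u-L_*\chi$. It follows that $\chi(y_*)>0$, for otherwise $d\chi(y_*)=0$ and $y_*$ would be a critical point of $u$ at which $\chi$ vanishes. If $|r|\geq1$, then
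\[
\frac{|L'(r)|}{\delta}=\frac{2r^2L(r)^2}{|\eta|}\geq\frac{L(r)}{|\eta|}.
\]
In that case the second term of (\ref{eq:crit}) eventually exceeds $CL(r)$, which leaves $c_0|\eta|\leq C\delta$. So $r$ is bounded. Now (\ref{eq:crit}) gives $L'(r)\to0$, and hence $r\to0$ and $L_*=1$.

Thus, in the coordinates $(y,r)$, the critical points accumulate only at points $(y_*,0)$ with $y_*$ critical for $u-\chi$. In these coordinates $f_\delta+\lambda E$ converges to $u(y)-\chi(y)L(r)$, in $C^2$ on compact sets and uniformly in $\lambda$. The limit has a non-degenerate critical point at each $(y_*,0)$. So for small $\delta$ there is exactly one critical point near each $(y_*,0)$. It is non-degenerate, and its value is close to the corresponding critical value of $f'$. Hence all the functions $f_\delta+\lambda E$ are excellent.
\end{proof}

Replacing $t$ by $1-t$ gives the corresponding statement for raising the time function along a disk near which $f=u(y)-\tau^2$.

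\subsection{Crossing the walls} \label{sec:walls}
We use the following facts from \cite{Cerf}. A generic path in $\cF$ fails to be excellent at finitely many times. At each of these, the function has either one birth-death point or one pair of equal critical values. Near such a function the non-excellent functions form a hypersurface, called a {\bf wall}, which divides a neighborhood into two connected sides. Call an excellent function {\bf ordered} if critical points of larger index have larger values. Any two ordered functions are joined by a generic path whose excellent members are ordered; see \cite[Chapter V]{Cerf} and \cite[Chapter I]{HW}.

\begin{proof}[Proof of Theorem \ref{thm:homotopy}]
We claim that realizability passes across every wall, except possibly when a local maximum moves from above a local minimum to below it.

Let $f_*$ lie on the wall. After reversing time if necessary, we find a chart in which $f_*=u_*(y)+\tau^2$, and a function $\chi\geq0$ supported near $y=0$, as follows.
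\begin{itemize}
\item At a birth-death point, $f_*$ is a constant plus $y_1^3$ plus a non-degenerate quadratic form in the other $n\geq1$ variables. We may assume that one of these, $\tau$, is a positive direction. Take $\chi=1\pm y_1$ near $0$.
\item Suppose that a critical point $P$ moves below a critical point $P'$. Either $P$ is not a local maximum or $P'$ is not a local minimum, and reversing time exchanges these cases. So we can use a Morse chart at $P$ with a positive direction $\tau$. Take $\chi=1$ near $0$.
\end{itemize}
Let $\zeta_0(\tau)$ and $\zeta(\tau)$ be bump functions equal to $1$ near $0$, with $\tau\zeta'\leq0$ and with $\zeta_0=1$ near the support of $\zeta$. For small $\epsilon>0$, the functions
\[
f=f_*+\epsilon\chi\zeta_0\qquad\text{and}\qquad f'=f-2\epsilon\chi\zeta
\]
lie on opposite sides of the wall. In the birth-death case, the sign in $\chi$ can be chosen to give either direction of crossing. The function $u=u_*+\epsilon\chi$ has at most two critical points, they lie near $0$, and if there are two then their indices differ. So Proposition \ref{prop:lower} applies, and the claim follows.

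Now start with a realizable excellent function. By the rearrangement theorem \cite[Section 4]{MilH}, it can be made ordered by repeatedly moving a critical point below one of larger index. It can then be joined to the projection through ordered functions. The excluded crossing occurs in neither stage, so the projection is realizable.
\end{proof}

\section{Computations via framed bordism} \label{sec:bordism}

In this section we define the bordism invariant of a long knot and prove Theorem \ref{thm:high}. Over a disk, a normal structure is the same as a stable framing, and we simply call it a framing.

\begin{definition}
A {\bf long $n$-knot} is a gfqi $F$ over $D^n$ that equals its quadratic part $Q$ near $\partial D^n$, together with a diffeomorphism $D^n\to Z_F$ that is $x\mapsto(x,0)$ near $\partial D^n$. The {\bf sum} of two long knots is formed by stabilizing them to a common quadratic part and shrinking them into disjoint balls in $D^n$.
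\end{definition}

Consider compact framed $(n+1)$-manifolds $X$ with an orientation preserving diffeomorphism $S^n\cong\partial X$. Call two of these equivalent if they are joined by a framed cobordism whose side boundary is $S^n\times[0,1]$, with any framing there. The classes form a group, $A_{n+1}$, under boundary connected sum. Capping off with a disk identifies $A_{n+1}$ with the bordism group of almost framed manifolds, so that
\begin{equation} \label{eq:GO}
A_{n+1}\cong\pi_{n+1}(\GO);
\end{equation}
see \cite[Chapter 6]{Luck}. For $n=1$, the Arf invariant is an isomorphism $A_2\cong\Z/2$.

Given a long $n$-knot $F$, let $X_F$ be the critical locus of a cobordism from $Q$ to $F$. The parametrization of $Z_F$ identifies $\partial X_F$ with $\partial(D^n\times[0,1])=S^n$. Write $S^n=D_+\cup D_-$, where $D_+=D^n\times\{1\}$ is the knot. The framing is standard on $D_-$.

\begin{proposition} \label{prop:bordism}
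The assignment $F\mapsto[X_F]$ is an additive bijection from the set of concordance classes of long $n$-knots to $A_{n+1}$.
\end{proposition}

\begin{proof}
Let $G$ be a concordance from $F_0$ to $F_1$, and choose cobordisms defining $X_{F_0}$ and $X_{F_1}$. After stabilization, these give a gfqi over three faces of $D^n\times[0,1]^2$, and we use $Q$ over the remaining faces. By Observation \ref{obs:basic} (1) it extends over the interior. The critical locus of the extension is an equivalence from $X_{F_0}$ to $X_{F_1}$. So the assignment is well defined. It is additive because the cobordisms for two summands can be placed side by side.

For surjectivity, represent a class by a connected $X$, and deform its framing to be standard on $D_-$. Then $X$ is a normal cobordism over $D^n$ from $Z_Q$ to $D_+$. By Theorem \ref{thm:surgery} it is isomorphic to the critical locus of a cobordism starting at $Q$. The other end of this cobordism is a long knot $F$ with $[X_F]=[X]$.

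For injectivity, let $W$ be an equivalence from $X_{F_0}$ to $X_{F_1}$. Up to homotopy, its framing on $D_-\times[0,1]$ differs from the standard one by a loop in $\mathrm{SO}$. Extend the coordinate on $[0,1]$ to a function $W\to[0,1]$ that equals $i$ on $X_{F_i}$. Twisting the framing of $W$ by the inverse loop, composed with this function, we may assume that the framing is standard on $D_-\times[0,1]$.

Let $G$ be the cobordism that runs from $F_0$ back to $Q$ and then on to $F_1$. Its critical locus is the part
\[
X_{F_0}\cup(D_-\times[0,1])\cup X_{F_1}
\]
of $\partial W$, and the rest of $\partial W$ is $D_+\times[0,1]$. So $W$ is a normal cobordism over $B=D^n\times[0,1]$ from $Z_G$ to $D_+\times[0,1]$. Theorem \ref{thm:realize} gives a gfqi over $B$ that agrees with a stabilization of $G$ near $\partial B$ and has critical locus $D_+\times[0,1]$. This is a concordance from $F_0$ to $F_1$.
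\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:high}]
Combine Proposition \ref{prop:bordism}, (\ref{eq:GO}), and Theorem \ref{thm:homotopy}.
\end{proof}

\section{The Arf invariant is a complete invariant} \label{sec:arf}

We now take $n=1$ and put $\Arf(F)=\Arf(X_F)$. The parametrization of a long $1$-knot is unique up to isotopy, so we omit it. To pass from Theorem \ref{thm:high} to Theorem \ref{thm:main}, we must account for fiberwise diffeomorphisms. We do this in Section \ref{sec:diffeo} and prove the two remaining theorems in Section \ref{sec:final}.

\subsection{Fiberwise diffeomorphisms} \label{sec:diffeo}
Let $E\to S^2$ be a smooth bundle with fiber $\R^N$ and vertical tangent bundle $V$. Suppose that the fiberwise critical locus $Z$ of $f:E\to\R$ is cut out transversally. Then $TZ\oplus V^*\cong TS^2\oplus V$, so $Z$ is framed. In a trivialization this framing agrees with that of Section \ref{sec:normal} up to a constant matrix, which does not affect Arf invariants.

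The next lemma is a low dimensional version of a theorem of B\"okstedt and Waldhausen \cite{BW}; see also \cite{AACK, AG}. We give a direct proof using Dold's fixed point index \cite{Dold}. This index, $I(\Phi)\in\pi^0_{\mathit{st}}(S^2)$, is defined for a fiberwise map $\Phi$ from an open subset of a smooth bundle to that bundle, provided that the fixed set is compact. It has the following properties.
\begin{itemize}
\item It depends only on the germ of $\Phi$ along the fixed set, and it is invariant under homotopies with compact fixed set.
\item It satisfies $I(\Phi_1\Phi_2)=I(\Phi_2\Phi_1)$, also for maps between different bundles.
\item If the fixed set is cut out transversally, then the index is its Pontryagin--Thom class, with the framing given by $\mathit{id}-d\Phi$.
\end{itemize}

\begin{lemma} \label{lem:closed}
Suppose that $S^2$ is covered by trivializations of $E$ in which $f$ is quadratic at infinity. Then $\Arf(Z)=0$.
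\end{lemma}

\begin{proof}
Choose $C$ so large that all fiberwise critical values lie in $(-C,C)$, and put
\[
E^+=\{f\leq C\},\qquad E^-=\{f\leq-C\},\qquad O=\{-C<f<C\}.
\]
The usual gradient flow argument shows that $(E^+,E^-)$ is a bundle pair whose fiber has the homotopy type of $(D^d,S^{d-1})$. After stabilizing we may assume that $d\geq3$, and then every $S^{d-1}$-fibration over $S^2$ is linear. So there is a vector bundle $E_0$, with the function $f_0=-|w|^2$, and there are inverse fiber homotopy equivalences of pairs
\[
\varphi:(E^+,E^-)\to(E_0^+,E_0^-),\qquad\psi:(E_0^+,E_0^-)\to(E^+,E^-).
\]
The critical locus of $f_0$ is a sphere, so it has Arf invariant $0$. It therefore suffices to show that the two critical loci have the same class in $\pi^0_{\mathit{st}}(S^2)$.

Let $\Phi:E\to E$ be the composition of the negative fiberwise gradient flows of $f$ in finitely many of the trivializations. Their times are cutoff functions on $S^2$, at least one of which equals $1$ at each point. The fixed set of $\Phi$ is $Z$, and shrinking all the times shows that $I(\Phi|_O)=[Z]$. Moreover, $\Phi(E^+)\setminus E^-$ is relatively compact, because a trajectory that stays in $\{|f|\leq C\}$ for time $1$ meets the compact set $\{|\nabla f|^2\leq2C\}$.

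Let $\lambda_s$ be a fiberwise homotopy of self-maps of $(E^+,E^-)$. The fixed points of $\Phi\lambda_s$ in $O$ lie in this relatively compact set. They cannot accumulate on $\{f=\pm C\}$, since $\Phi$ maps $E^\pm$ into $\{f<\pm C\}$. Hence $I(\Phi\lambda_s|_O)$ is independent of $s$. Define $\Phi_0$ and $O_0$ in the same way for $E_0$. The maps $\Phi_0\varphi$ and $\Phi\psi$ exchange the fixed points of their two composites in $O$ and in $O_0$. Therefore
\[
I(\Phi|_O)=I(\Phi\psi\,\Phi_0\varphi|_O)=I(\Phi_0\varphi\,\Phi\psi|_{O_0})=I(\Phi_0|_{O_0}). \qedhere
\]
\end{proof}

\begin{proposition} \label{prop:diffeo}
If two long $1$-knots $F$ and $F'$ have stabilizations that differ by a fiberwise diffeomorphism, then $\Arf(F)=\Arf(F')$.
\end{proposition}

\begin{proof}
We may assume that $F'=F\circ\Psi$. After a linear change of coordinates, both have the same quadratic part $Q$. Use $\Psi$ to glue the cobordisms defining $X_F$ and $X_{F'}$ along their final ends. The result is a bundle over a disk, with a function that is locally quadratic at infinity.

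Near the boundary circle the function is $Q$, and the transition maps preserve $Q$. The group of diffeomorphisms preserving $Q$ retracts onto the orthogonal group of $Q$, via $\Psi(rw)/r$. The monodromy around the circle preserves the orientation of $\R^N$ and acts trivially on $H_*(\{Q\leq C\},\{Q\leq-C\})$, because the bundle and the function extend over the disk. So the monodromy lies in the identity component, and we can glue on a second disk over which the function is $Q$.

We obtain a family as in Lemma \ref{lem:closed}. Its critical locus is the boundary connected sum of $X_F$ and $X_{F'}$, capped off with a disk. Hence $\Arf(F)+\Arf(F')=0$.
\end{proof}

\subsection{Proofs of Theorems \ref{thm:main} and \ref{thm:example}} \label{sec:final}

In \cite{Lim}, a gfqi is an equivalence class, under stabilization and fiberwise diffeomorphism, that contains a compactly supported perturbation of a quadratic form. After rescaling the base, such a representative is a long knot (or a cobordism) in our sense. Conversely, our long knots and cobordisms, extended by $Q$, are fiberwise diffeomorphic to compactly supported perturbations of $Q$, cf.\ \cite{The}. [Multiply $F-Q$ by a cutoff function of $|w|/\rho$, with $\rho$ large. The linear path $F_s$ to the new function has no critical points where it is non-constant, and the Moser vector field $-(\partial_sF_s)\nabla_wF_s/|\nabla_wF_s|^2$ is bounded.]

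\begin{proof}[Proof of Theorem \ref{thm:main}]
By Proposition \ref{prop:diffeo}, $\Arf$ is well defined on equivalence classes. A homotopy is a concordance, so (1) implies (2). Proposition \ref{prop:bordism} shows that (2) implies (3). If (3) holds, then Proposition \ref{prop:bordism} provides a concordance and Theorem \ref{thm:homotopy} provides a homotopy, whose trace is embedded after a small perturbation. So (3) implies (1). Finally, $\Arf$ is additive and onto by Proposition \ref{prop:bordism}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:example}]
Let $X$ be a once-punctured torus with the framing of Arf invariant $1$. View it as a cobordism from $D^1$ to $D^1$ with two $1$-handles. Starting from a quadratic form, Theorem \ref{thm:surgery} produces a long knot $F_1$ with $X_{F_1}\cong X$.

We now attach the second handle again, using Remark \ref{rem:twist}. After stabilization, $q$ has a summand $v_1^2-v_2^2$. Define $q_x$ by rotating this summand through an angle $\vartheta$ that increases from $0$ to $\pi$ along the interior of the core. Its matrices
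\[
\begin{pmatrix}\cos2\vartheta&\sin2\vartheta\\ \sin2\vartheta&-\cos2\vartheta\end{pmatrix}
\]
form a loop that generates the fundamental group of a component of $\mathrm{GL}_2(\R)$. We obtain a second gfqi, $F_0$, for the same Legendrian. Its surface is $X$, with the framing changed by the non-zero class in $H^1(X;\Z/2)$ dual to the cocore of the second handle. This adds that class to the quadratic form on $H_1(X;\Z/2)$. Only one of the four quadratic forms on a torus has Arf invariant $1$, so $\Arf(F_0)=0$. By Observation \ref{obs:basic} (2), the common Legendrian can be perturbed to an embedding that is generated by small perturbations of both $F_0$ and $F_1$.
\end{proof}

\end{document}
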